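\documentclass[reqno,12pt]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\cM}{\mathcal M}
\begin{document}

\title{\Large On problems of Nathanson and Erd\H{o}s related to subbases of asymptotic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Nathanson asked for a necessary and sufficient condition for an
asymptotic basis of order $h$ to contain a minimal asymptotic basis of order $h$.
We prove that, for every $h\ge2$, the bases with this property form a complete
analytic set. No Borel condition characterizes them, even among bases with
$A(x)\asymp x^{1/h}$. The same construction gives $r$-minimal asymptotic bases of
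every order, which answers a second question of Nathanson. We also prove that
every asymptotic basis of order $2$ has an infinite subset whose removal leaves an
asymptotic basis of order $3$. This settles the case of order $2$ of a problem of
Erd\H{o}s.

\section{Introduction}

We write $\Nzero=\{0,1,2,\ldots\}$. Given $A\subseteq\Nzero$, we denote by $A(x)$
the number of elements of $A$ not exceeding $x$, and by $hA$ the set of sums of $h$
elements of $A$, repetitions being allowed. The set $A$ is an \emph{asymptotic basis
of order $h$} if $\Nzero\setminus hA$ is finite, and it is \emph{minimal} if no
proper subset has this property. Counting sums shows that an asymptotic basis of
order $h$ satisfies $A(x)\gg x^{1/h}$. It is called \emph{thin} if
$A(x)\asymp x^{1/h}$.

An asymptotic basis need not contain a minimal one of the same order
\cite{Hartter,Nathanson1974}. This leads to the following problem, recorded as
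Problem~17 in \cite{Nathanson2008}.

\medskip\noindent
{\bf Nathanson's Problem.}
Give a necessary and sufficient condition for an asymptotic basis of order $h$ to
contain a minimal asymptotic basis of order $h$.
\medskip

Erd\H{o}s and Nathanson \cite{EN1979} found a sufficient condition for $h=2$: every
large $n$ has at least $c\log n$ unordered representations, where $c>1/\log(4/3)$.
They showed later that no constant lower bound is sufficient \cite{EN1989}, and
D.~Larsen and M.~Larsen \cite{LarsenLarsen} showed that a lower bound $c\log n$ with
small $c$ is not sufficient either. See \cite{Larsen} for further results of this
kind, and \cite{ChenSquares} for the case of the squares.

These results concern particular conditions. We show that the problem has no
solution in a very wide class of conditions. Identify the subsets of $\Nzero$ with
the points of $\{0,1\}^{\Nzero}$, with the product topology. Any condition built from
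the statements ``$m\in A$'' by negations and countable conjunctions and disjunctions
defines a Borel set. This includes conditions on the growth of representation
functions, on densities, gaps and residue classes, and on the effect of removing
finite subsets.

A set is \emph{analytic} if it is a projection of a Borel set. It is
\emph{complete analytic} if, in addition, every analytic subset of the Baire space is
a continuous preimage of it. A complete analytic set is not Borel. A \emph{tree} is a
set of finite sequences of nonnegative integers that is closed under taking initial
segments. The trees that have an infinite branch form a complete analytic set
\cite[Theorem~27.1]{Kechris}.

Let $\cM_h$ be the family of subsets of $\Nzero$ that contain a minimal asymptotic
basis of order $h$.

\begin{theorem}\label{thm11}
For every integer $h\ge2$, the family $\cM_h$ is complete analytic. More precisely,
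there is a continuous map $T\mapsto A_T$ from trees to thin asymptotic bases of order
$h$ such that $A_T\in\cM_h$ if and only if $T$ has an infinite branch. In particular,
no Borel family agrees with $\cM_h$ on the thin asymptotic bases of order $h$.
\end{theorem}

Thus the quantifier ``there is a subset'' in the definition of $\cM_h$ cannot be
replaced by quantifiers over integers. The map in Theorem~\ref{thm11} is computable,
and this has the following consequence.

\begin{corollary}\label{cor12}
For every integer $h\ge2$, there is a computable thin asymptotic basis of order $h$
that contains a minimal asymptotic basis of order $h$, but no hyperarithmetic one,
and hence no computable one.
\end{corollary}

An asymptotic basis $A$ of order $h$ is \emph{$r$-minimal} if, for $S\subseteq A$,
the set $A\setminus S$ is an asymptotic basis of order $h$ exactly when $|S|<r$.
Erd\H{o}s and Nathanson \cite{EN1975} constructed such bases for $h=2$, and Nathanson
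\cite{Nathanson2008} asked for a construction for general $h$.

\begin{theorem}\label{thm13}
For all integers $h\ge2$ and $r\ge1$, there is a thin $r$-minimal asymptotic basis of
order $h$.
\end{theorem}

Erd\H{o}s \cite{Erdos1998} asked what can be removed when one extra summand is
allowed; see also \cite[Problem~881]{Bloom}.

\medskip\noindent
{\bf Erd\H{o}s's Problem.}
Let $A$ be an asymptotic basis of order $h$ that ceases to be one whenever an infinite
subset is removed. Must there be an infinite set $B\subseteq A$ such that
$A\setminus B$ is an asymptotic basis of order $h+1$?
\medskip

The answer was recently shown to be negative for $h=17$ \cite{Order17}. For $h=2$,
Cassaigne and Plagne \cite{CP} proved that $A\setminus\{a\}$ is an asymptotic basis
of order $3$ for all but finitely many $a\in A$. We prove that the answer is positive
for $h=2$, and that the minimality assumption is not needed.

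\begin{theorem}\label{thm14}
Every asymptotic basis $A$ of order $2$ has an infinite subset $B$ such that
$A\setminus B$ is an asymptotic basis of order $3$.
\end{theorem}

Minimal bases of order $2$ show that the order $3$ cannot be lowered. We make no
claim about Erd\H{o}s's problem for $h\ge3$.

The proofs of Theorems~\ref{thm11} and~\ref{thm13} create, one at a time, integers
whose representations are prescribed. For order $2$ this device goes back to Erd\H{o}s
and Nathanson \cite{EN1975,EN1989}, and it is also used in \cite{LarsenLarsen}. For
order $h$, Chen \cite{ChenStrong} positions sets of summands so that only designated
combinations can reach a target, and returns to each element infinitely often. We use
both of these techniques, with the positions chosen at random.

From now on $h\ge2$ is fixed, and implied constants depend only on $h$.

\section{Lemmas}

For a finite set $I\subseteq\Nzero$, put
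\[
 Q(I)=\Bigl\{\sum_{e\in J}2^e:J\subseteq I\Bigr\}.
\]
We call $c+Q(I)$ a \emph{cube} with base point $c$ and dimension $|I|$. If $n$ belongs
to this cube, classify its other points $m$ by the first binary digit at which $m-c$
and $n-c$ differ. This writes $(c+Q(I))\setminus\{n\}$ as a union of $|I|$ cubes, each
with base point at least $c$ and dimension less than $|I|$.

We start from a shifted form of the usual digit basis of Raikov and St\"ohr (see
\cite[Chapter~I]{HR}). For $j\ge0$ and $0\le i<h$, put
\[
 N_j=2^{hj},\qquad
 I_{j,i}=\{e:0\le e<h(j+2),\ e\equiv i\pmod h\},\qquad
 D_{j,i}=N_j+Q(I_{j,i}),
\]
and let $D$ be the union of all the sets $D_{j,i}$. Then $1\in D$ and
\begin{equation}\label{eq21}
 |D_{j,i}|=2^{j+2},\qquad D_{j,i}\subseteq[N_j,N_{j+3}),\qquad D(x)\ll x^{1/h}.
\end{equation}

\begin{lemma}\label{lem21}
Every integer $m\in[hN_j,hN_{j+1})$ has a unique representation
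$m=d_0+\cdots+d_{h-1}$ with $d_i\in D_{j,i}$ for $0\le i<h$.
\end{lemma}

\begin{proof}
We have $0\le m-hN_j<N_{j+2}=2^{h(j+2)}$. Sort the binary digits of $m-hN_j$
according to their positions modulo $h$.
\end{proof}

We call this the \emph{standard representation} of $m$. It is defined for all
$m\ge h$, and its least summand tends to infinity with $m$.

The next lemma allows us to insert sumsets without creating unwanted representations
of a given integer. A \emph{packet} is a tuple $(c;Q_1,\ldots,Q_d)$, where $c$ is a
positive integer, $1\le d\le h$, and $Q_1,\ldots,Q_d\subseteq\Nzero$ are finite and
nonempty.

\begin{lemma}\label{lem22}
Let $n$ be an integer and let $F\subseteq\Nzero$ be finite. Let
$(c_p;Q_{p,1},\ldots,Q_{p,d_p})$, where $p$ runs over a nonempty finite set, be packets
with $c_p\ge M$. Put $Z=\sum_{p,i}|Q_{p,i}|$, and suppose that
\begin{equation}\label{eq22}
 4h^2Z(Z+|F|)^{h-1}<M.
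\end{equation}
Then there are integers $t_{p,i}\ge M/(2h)$ with $\sum_it_{p,i}=c_p$ for every $p$,
which have the following property. Suppose that $n$ is a sum of $h$ terms, of which
$k_{p,i}$ are taken from $t_{p,i}+Q_{p,i}$ for each $(p,i)$ and the others are taken
from $F$. Then
\begin{equation}\label{eq23}
 k_{p,1}=\cdots=k_{p,d_p}\qquad\text{for every }p.
\end{equation}
\end{lemma}

\begin{proof}
For $i<d_p$, choose $t_{p,i}$ uniformly from the integers in $[c_p/(2h),c_p/h]$, all
choices being independent. Since $M>4h$, each of these intervals contains at least
$M/(4h)$ integers. Put
\[
 t_{p,d_p}=c_p-\sum_{i<d_p}t_{p,i}\ge c_p/h.
\]

A \emph{label} is either an element of $F$, whose value is itself, or a triple
$(p,i,q)$ with $q\in Q_{p,i}$, whose value is $t_{p,i}+q$. Fix an $h$-tuple of labels
that violates \eqref{eq23}. Then $k_{p,i}\ne k_{p,d_p}$ for some $p$ and some $i<d_p$.
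The sum of the $h$ values is an affine function of the independent variables, and
$t_{p,i}$ has the nonzero coefficient $k_{p,i}-k_{p,d_p}$ in it. Hence this sum equals
$n$ with probability at most $4h/M$.

Each such tuple contains a triple, so there are at most $hZ(Z+|F|)^{h-1}$ of them. By
\eqref{eq22}, with positive probability none of them has sum $n$.
\end{proof}

Let $(C_k)_{k\ge1}$ be a sequence of nonempty finite subsets of $\Nzero$, not
necessarily distinct. We call $U\subseteq\Nzero$ an \emph{eventual transversal} of the
sequence if $U\cap C_k\ne\varnothing$ for all but finitely many $k$. It is
\emph{minimal} if no proper subset is an eventual transversal.

\begin{lemma}\label{lem23}
To each tree $T$ one can assign a sequence $(C_k)_{k\ge1}$ that has a minimal eventual
transversal if and only if $T$ has an infinite branch. Each $C_k$ is computed from $k$
and the answer to at most one question ``$\tau\in T$?''. From any minimal eventual
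transversal one can compute an infinite branch of $T$.
\end{lemma}

\begin{proof}
Encode $(a_1,\ldots,a_m)$ by the binary word $0^{a_1}10^{a_2}1\cdots0^{a_m}1$, and let
$W$ be the set of codes of members of $T$. The infinite branches of $T$ correspond to
the sequences $\xi\in\{0,1\}^{\Nzero}$ that have infinitely many initial segments in
$W$.

For $l\ge0$, put
\[
 u(l,0)=3l,\qquad u(l,1)=3l+1,\qquad w(l)=3l+2.
\]
The sequence $(C_k)$ consists of the following terms, arranged in a computable order
that does not depend on $T$.
\begin{enumerate}
\item[(a)] For each $l$, the set $\{u(l,0),u(l,1)\}$, repeated infinitely often.
\item[(b)] For each $l$, the set $\{w(l)\}$, taken once.
\item[(c)] For each binary word $\sigma=\sigma_0\cdots\sigma_{m-1}$ and each $j<m$, one
term. If $\sigma\in W$, this term is
\[
 C(\sigma,j)=\{w(j)\}\cup\{u(l,1-\sigma_l):0\le l<m\}.
\]
If $\sigma\notin W$, it is $\{u(0,0),u(0,1)\}$.
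\end{enumerate}

Suppose that $\xi$ has infinitely many initial segments in $W$. The set
\[
 U=\{u(l,\xi_l):l\ge0\}\cup\{w(l):l\ge0\}
\]
meets every $C_k$. If $u(l,\xi_l)$ is removed, infinitely many terms of type (a) are
missed. If $w(j)$ is removed, then $C(\sigma,j)$ is missed for every initial segment
$\sigma\in W$ of $\xi$ of length greater than $j$. Hence $U$ is a minimal eventual
transversal.

Conversely, let $U$ be a minimal eventual transversal. By (a), for each $l$ there is
a least $\xi_l\in\{0,1\}$ with $u(l,\xi_l)\in U$. By (b), we have $w(j)\in U$ for some
$j$. The set $U\setminus\{w(j)\}$ misses infinitely many terms, and all but finitely
many of them contain $w(j)$. It therefore misses $C(\sigma,j)$ for infinitely many
$\sigma\in W$. For such a word, of length $m$, we have $1-\sigma_l\ne\xi_l$ for all
$l<m$, so $\sigma$ is an initial segment of $\xi$. Thus $\xi$ encodes an infinite
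branch of $T$, and it is computed from $U$.
\end{proof}

The last two lemmas of this section are needed for Theorem~\ref{thm14}. The first is a
standard consequence of Ramsey's theorem.

\begin{lemma}\label{lem24}
Let $B_0\subseteq\Nzero$ be infinite and let $c\ge1$. For each $F\subseteq B_0$ with
$1\le|F|\le2$, let $\varphi(F)$ be a set of at most $c$ integers that is disjoint from
$F$. Then there is an infinite set $B\subseteq B_0$ such that
$\varphi(F)\cap B=\varnothing$ for every $F\subseteq B$ with $1\le|F|\le2$.
\end{lemma}

\begin{proof}
Colour each triple $x_1<x_2<x_3$ in $B_0$ by the set of pairs $(i,J)$ such that
\[
 \varnothing\ne J\subseteq\{1,2,3\}\setminus\{i\},\qquad
 x_i\in\varphi(\{x_j:j\in J\}).
\]
By Ramsey's theorem, there is an infinite set $B\subseteq B_0$ all of whose triples
have the same colour. Suppose that this colour contains a pair $(i,J)$. We can fix the
two entries other than $x_i$ in such a way that $x_i$ can be chosen from $B$ in more
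than $c$ ways. All these choices lie in one set $\varphi(F)$, which is impossible.
Hence the colour is empty, and $B$ has the required property.
\end{proof}

\begin{lemma}\label{lem25}
Let $A$ be an asymptotic basis of order $2$, let $b\in A$, and let $B_0\subseteq A$ be
infinite. Then there is an infinite set $B_1\subseteq B_0$ such that
\begin{equation}\label{eq24}
 b+s+s'\in3(A\setminus\{s,s'\})
\end{equation}
for all $s,s'\in B_1$, whether or not $s=s'$.
\end{lemma}

\begin{proof}
Choose $n_0\ge1$ such that $2A$ contains every integer $n\ge n_0$. Call $\{s,s'\}$
\emph{obstructed} if \eqref{eq24} fails. In that case, for every
$x\in A\setminus\{s,s'\}$, each representation of $b+s+s'-x$ as a sum of two elements
of $A$ must use $s$ or $s'$.

We first show that only finitely many singletons are obstructed. If $s\ge n_0$ and
$\{s\}$ is obstructed, the preceding remark gives
\begin{equation}\label{eq25}
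 x\in A,\quad x<s\quad\Longrightarrow\quad b+s-x\in A.
\end{equation}
Fix $a\in A\setminus\{b\}$. Suppose that $\{s\}$ and $\{s'\}$ are obstructed, with
$s>a+n_0$ and $s'>b+s$. By \eqref{eq25}, both $b+s-a$ and $b+s'-a$ belong to $A$.
Applying \eqref{eq25} for $s'$ to $x=b+s-a$, we obtain $s'-s+a\in A$. But
\[
 b+2s'=(b+s'-a)+(s'-s+a)+s,
\]
and none of the three summands equals $s'$. This is a contradiction.

We next show that there is no infinite subset of $A$ all of whose two-element subsets
are obstructed. Otherwise, choose from it elements
\[
 s_0<a<s_1<s_2<s_3,\qquad s_0>b+n_0,
\]
each more than twice the preceding one. Let $s\in\{s_2,s_3\}$, and let $x\in A$
satisfy $b+s_0<x<s$. Then $n_0\le b+s_0+s-x<s$. This number lies in $2A$, and its
representations cannot use $s$, so they use $s_0$. Therefore
\begin{equation}\label{eq26}
 x\in A,\quad b+s_0<x<s\quad\Longrightarrow\quad b+s-x\in A.
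\end{equation}
Taking $s=s_2$, we see that $b+s_2-a$ and $b+s_2-s_1$ belong to $A$. Taking $s=s_3$
and $x=b+s_2-s_1$, we obtain $s_3-s_2+s_1\in A$. Now
\[
 b+s_1+s_3=a+(b+s_2-a)+(s_3-s_2+s_1).
\]
The first summand is less than $s_1$, and the other two lie strictly between $s_1$ and
$s_3$. Hence $\{s_1,s_3\}$ is not obstructed, a contradiction.

Remove from $B_0$ the finitely many $s$ for which $\{s\}$ is obstructed, and apply
Ramsey's theorem to the two-element subsets of what remains. This gives $B_1$.
\end{proof}

\section{Main lemmas and proofs of the theorems}

The first lemma changes $D$ in a finite range so that one integer depends on a
prescribed finite set $S$, while all other integers remain represented.

\begin{lemma}\label{lem31}
Let $L\ge1$, let $A'\subseteq\Nzero$ agree with $D$ on $(L,\infty)$, and let
$S\subseteq A'\cap[0,L]$ be nonempty. Then there are finite sets
$R\subseteq D\cap(L,\infty)$ and $E\subseteq\Nzero\cap(L,\infty)$, and integers $n>L$ and
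$z\in(n,2n]\setminus(D\cup E)$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Every $m\ne n$ whose standard representation uses an element of
$R$ belongs to $hE$.
\item[\textup{(ii)}] For every $s\in S$, we have $n-s\in(h-1)E$.
\item[\textup{(iii)}] Every representation of $n$ as a sum of $h$ elements of
$(A'\setminus R)\cup E\cup\{z\}$ uses an element of $S$.
\item[\textup{(iv)}] $|E|+1\le(\min E)^{1/h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be sufficiently large in terms of $h$ and $L$. By \eqref{eq21}, we have
$A'(hN_{j+1})\ll2^j$. So only $O(N_j)$ ordered $h$-tuples of elements of $A'$ have sum
less than $hN_{j+1}$. Hence some integer
\[
 n\in[hN_j,hN_{j+1})
\]
has $O(1)$ representations as a sum of $h$ elements of $A'$. Let $R$ consist of the
largest summand of each of these representations, and put
$F=(A'\setminus R)\cap[0,n]$. Then
\begin{equation}\label{eq31}
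 R\subseteq D\cap[N_j,N_{j+2}),\qquad |R|\ll1,\qquad |F|\ll2^j,\qquad n\notin hF.
\end{equation}

Suppose that the standard representation of $m\in[hN_{j'},hN_{j'+1})$ uses $a\in R$ as
its summand from $D_{j',i}$. By \eqref{eq21} and \eqref{eq31}, we have
$j-2\le j'\le j+1$. Moreover,
\[
 m\in a+(h-1)N_{j'}+Q\Bigl(\bigcup_{i'\ne i}I_{j',i'}\Bigr).
\]
There are $O(1)$ triples $(a,j',i)$. So all these integers $m$ lie in $O(1)$ cubes,
with dimensions at most $(h-1)(j+3)$ and base points at least
\[
 M=hN_{j-2}.
\]
Remove $n$ from each cube that contains it, and split the rest of that cube into cubes.
We obtain $O(j)$ cubes that satisfy the same two bounds, do not contain $n$, and cover
every integer $m$ mentioned in (i).

For each of these cubes $c+Q(I)$, partition $I$ into sets $I_1,\ldots,I_h$ of size at
most $\lceil|I|/h\rceil$, and form the packet
\begin{equation}\label{eq32}
 (c;Q(I_1),\ldots,Q(I_h)).
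\end{equation}
For each $s\in S$, form the packet
\begin{equation}\label{eq33}
 (n-s;\underbrace{\{0\},\ldots,\{0\}}_{h-1}).
\end{equation}
Since $j$ is large, $n-s>n/2\ge M$. In the notation of Lemma~\ref{lem22},
\[
 Z\ll j2^{j-j/h},\qquad
 Z(Z+|F|)^{h-1}\ll j2^{-j/h}N_j.
\]
Thus \eqref{eq22} holds. Let $t_{p,i}$ be the integers given by that lemma, and put
\[
 E=\bigcup_{p,i}(t_{p,i}+Q_{p,i}).
\]
Then $\min E\ge N_{j-2}/2>L$ and $|E|\le Z$, which gives (iv) for large $j$. Since
$D(2n)+|E|\ll2^j$, we can choose $z\in(n,2n]\setminus(D\cup E)$.

The $h$ translated sets of a packet \eqref{eq32} have sumset exactly $c+Q(I)$. This
proves (i). The packets \eqref{eq33} give (ii).

For (iii), note that $z>n$, so every summand lies in $F\cup E$. Assign each summand to
$F$ or to one of the sets $t_{p,i}+Q_{p,i}$ that contain it. Since $n\notin hF$, some
packet is used. By \eqref{eq23}, all the sets of a packet are used equally often. If a
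packet \eqref{eq32} is used, it supplies all $h$ summands, and $n$ lies in its cube.
This is impossible. So only packets \eqref{eq33} are used. Each complete use of such a
packet contributes $n-s>n/2$, so there is exactly one. It supplies $h-1$ summands with
sum $n-s$, and the remaining summand is $s\in S$.
\end{proof}

The conditions of Lemma~\ref{lem31} can be checked by a finite computation from $L$,
$A'\cap[0,L]$ and $S$. We always take the first admissible quadruple $(R,E,n,z)$ in a
fixed effective enumeration.

We now iterate the lemma. Fix an integer $L_0\ge1$ and put $A_0=D$. At stage $i\ge1$,
choose a nonempty set
\begin{equation}\label{eq34}
 S_i\subseteq A_{i-1}\cap[0,L_{i-1}].
\end{equation}
Apply Lemma~\ref{lem31} to $L_{i-1},A_{i-1},S_i$, and denote the result by
$(R_i,E_i,n_i,z_i)$. Put
\[
 A_i=(A_{i-1}\setminus R_i)\cup E_i\cup\{z_i\},\qquad
 L_i=\max(R_i\cup E_i\cup\{2n_i\}).
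\]
The sets $A_i$ and $A_{i-1}$ differ only in $(L_{i-1},L_i]$. In particular, $A_i$ agrees
with $D$ on $(L_i,\infty)$, and the process continues. Define
\begin{equation}\label{eq35}
 Y=\Bigl(D\setminus\bigcup_{i\ge1}R_i\Bigr)\cup\bigcup_{i\ge1}E_i,\qquad
 A=Y\cup\{z_1,z_2,\ldots\}.
\end{equation}
The $z_i$ are distinct and do not belong to $Y$. Also $1\in Y$, and
\begin{equation}\label{eq36}
 A\cap[0,L_i]=A_i\cap[0,L_i]\qquad(i\ge0).
\end{equation}

\begin{lemma}\label{lem32}
For any choice of the sets \eqref{eq34}, the set $A$ in \eqref{eq35} is a thin
asymptotic basis of order $h$. Moreover, the following hold for $B\subseteq A$.
\begin{enumerate}
\item[\textup{(i)}] If $B$ is an asymptotic basis of order $h$, then
$B\cap S_i\ne\varnothing$ for all large $i$.
\item[\textup{(ii)}] If $Y\setminus B$ is finite and $B\cap S_i\ne\varnothing$ for all
large $i$, then $B$ is an asymptotic basis of order $h$.
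\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq36} and Lemma~\ref{lem31}(iii), every representation of $n_i$ as a sum of
$h$ elements of $A$ uses an element of $S_i$. Since $n_i\to\infty$, this proves (i).

Under the assumptions of (ii), we have $E_i\subseteq B$ for all large $i$. By
Lemma~\ref{lem31}(ii), it follows that $n_i\in hB$ for all large $i$. Now let $m$ be a
large integer different from all the $n_i$. Its standard summands are large. If none
of them lies in any $R_i$, then they all lie in $Y$, and hence in $B$. If one of them
lies in $R_i$, then $i$ is large, and Lemma~\ref{lem31}(i) gives
$m\in hE_i\subseteq hB$. This proves (ii). Taking $B=A$ shows that $A$ is an asymptotic
basis of order $h$.

Finally, put $e_i=\min E_i$. Then $e_i\le n_i<z_i$ and $e_{i+1}>L_i\ge2e_i$. By
\eqref{eq21} and Lemma~\ref{lem31}(iv),
\[
 A(x)\le D(x)+\sum_{e_i\le x}(|E_i|+1)
 \le D(x)+\sum_{e_i\le x}e_i^{1/h}\ll x^{1/h}.\qedhere
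\]
\end{proof}

The next lemma shows that the eventual transversals of an arbitrary sequence can be
realized as the subbases of a thin basis.

\begin{lemma}\label{lem33}
Let $(C_k)_{k\ge1}$ be a sequence of nonempty finite subsets of $\Nzero$. There is a
thin asymptotic basis $A$ of order $h$, partitioned into a set $Y$ and distinct
elements $x_0,x_1,\ldots$, with the following property. The asymptotic bases of order
$h$ contained in $A$ are exactly the sets
\begin{equation}\label{eq37}
 Y\cup\{x_l:l\in U\},
\end{equation}
where $U$ is an eventual transversal of $(C_k)$. For every $m$, a fixed algorithm
computes $A\cap[0,m]$ and $x_m$ from finitely many terms of $(C_k)$.
\end{lemma}

\begin{proof}
Run the construction above with $L_0=1$, and write $x_l=z_{l+1}$. Fix a computable
sequence $y_1,y_3,y_5,\ldots$ in which every nonnegative integer occurs infinitely
often. The sets $S_i$ are chosen as follows.

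If $i$ is odd and $y_i\in Y\cap[0,L_{i-1}]$, take $S_i=\{y_i\}$. Note that
$Y\cap[0,L_{i-1}]$ is known after stage $i-1$. If $i$ is even, let $k$ be the least
index not yet used. If $\max C_k\le i-2$, take $S_i=\{x_l:l\in C_k\}$ and declare $k$
used. In all other cases take $S_i=\{1\}$.

These choices satisfy \eqref{eq34}. Every index $k$ is used exactly once. At all other
stages $S_i$ is a singleton contained in $Y$, and every such singleton occurs
infinitely often. By Lemma~\ref{lem32}(i), every asymptotic basis of order $h$ contained
in $A$ has the form \eqref{eq37} with $U$ an eventual transversal. The converse follows
from Lemma~\ref{lem32}(ii).

The first $i$ stages are computed from $C_1,\ldots,C_i$. Together with \eqref{eq36},
this gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm11}]
The condition $n\in hB$ depends only on $B\cap[0,n]$. Hence the asymptotic bases of
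order $h$ form a Borel set. Such a basis is minimal exactly when no single element can
be removed, so the minimal ones also form a Borel set. Therefore
\[
 \{(A,B):B\subseteq A,\ B\text{ is a minimal asymptotic basis of order }h\}
\]
is Borel, and its projection $\cM_h$ is analytic.

Given a tree $T$, take the sequence $(C_k)$ of Lemma~\ref{lem23}, and let $A_T$ be the
thin basis that Lemma~\ref{lem33} assigns to it. For each $m$, the set $A_T\cap[0,m]$ is
computed from the answers to finitely many questions ``$\tau\in T$?''. So
$T\mapsto A_T$ is continuous.

The correspondence \eqref{eq37} preserves inclusion in both directions. Thus
$A_T\in\cM_h$ if and only if $(C_k)$ has a minimal eventual transversal. By
Lemma~\ref{lem23}, this happens if and only if $T$ has an infinite branch. Since the
trees with an infinite branch form a complete analytic set, $\cM_h$ is complete
analytic.

If a Borel family agreed with $\cM_h$ on the thin bases, its preimage under
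$T\mapsto A_T$ would be a Borel set consisting exactly of the trees with an infinite
branch. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor12}]
By a theorem of Kleene (see \cite[Chapter~16]{Rogers}), there is a computable tree $T$
that has an infinite branch but no hyperarithmetic infinite branch. For this tree, the
set $A_T$ and the sequence $(x_l)$ are computable, and $A_T\in\cM_h$. From any minimal
asymptotic basis $B\subseteq A_T$ of order $h$ we can compute the minimal eventual
transversal $\{l:x_l\in B\}$. By Lemma~\ref{lem23}, we can then compute an infinite
branch of $T$. Hence $B$ is not hyperarithmetic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm13}]
Choose $L_0$ with $D(L_0)\ge r$, and let $G_0$ consist of the $r$ least elements of
$D$. Fix a sequence $(G_i)_{i\ge1}$ of $r$-element subsets of $\Nzero$ in which each
such subset occurs infinitely often. At stage $i$, take $S_i=G_i$ if
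$G_i\subseteq A_{i-1}\cap[0,L_{i-1}]$, and $S_i=G_0$ otherwise. Let $A$ be the resulting
thin basis \eqref{eq35}. By \eqref{eq36}, every $r$-element subset of $A$ occurs
infinitely often among the $S_i$.

Let $S\subseteq A$. If $|S|<r$, then $A\setminus S$ meets every $S_i$, and it is an
asymptotic basis of order $h$ by Lemma~\ref{lem32}(ii). If $S$ has at least $r$
elements, then $A\setminus S$ misses $S_i$ for infinitely many $i$. By
Lemma~\ref{lem32}(i), it is not an asymptotic basis of order $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm14}]
Choose $n_0\ge1$ such that $2A$ contains every integer $n\ge n_0$. Say that $a,b\in A$
are \emph{linked} if
\[
 a+b\in2(A\setminus\{a,b\}).
\]

\emph{Case 1. Some $b\in A$ is linked to infinitely many elements.}
Let $B_0$ be the set of $s\in A\setminus\{b\}$ linked to $b$. For each $s\in B_0$, fix
a representation
\begin{equation}\label{eq38}
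 b+s=u_s+v_s,\qquad u_s,v_s\in A\setminus\{s\}.
\end{equation}
Take $B_1\subseteq B_0$ as in Lemma~\ref{lem25}. For each $\{s,s'\}\subseteq B_1$, fix a
representation \eqref{eq24}, and let $\varphi(\{s,s'\})$ be the set of its summands.
When $s=s'$, add $u_s$ and $v_s$ to this set. Lemma~\ref{lem24}, with $c=5$, gives an
infinite set $B\subseteq B_1$ such that
\begin{equation}\label{eq39}
 b\in A\setminus B,\qquad b+s\in2(A\setminus B),\qquad b+s+s'\in3(A\setminus B)
 \qquad(s,s'\in B).
\end{equation}
For $n\ge n_0+b$, write $n=b+x+y$ with $x,y\in A$. According as none, one or both of
$x,y$ lie in $B$, the first, second or third relation in \eqref{eq39} shows that
$n\in3(A\setminus B)$.

\emph{Case 2. Every element of $A$ is linked to only finitely many elements.}
For a nonempty finite set $P\subseteq A$, choose an integer $\lambda(P)\ge2\max P$ that
is at least $p+a$ whenever $p\in P$ and $a$ is linked to $p$. We claim that
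\begin{equation}\label{eq310}
 |\{p\in P:t-p\in A\}|\le1\qquad(t>\lambda(P)).
\end{equation}
Indeed, suppose that distinct elements $p,p'\in P$ satisfy $t-p,t-p'\in A$. Both of
these differences exceed $\max P$, so the sets $\{p,t-p\}$ and $\{p',t-p'\}$ are
disjoint. Then $t-p$ is linked to $p$, which gives $t\le\lambda(P)$. This proves
\eqref{eq310}.

Put $b_0=0$. For $k\ge1$, choose successively subsets $P_k,P_k'$ of $A$, each with
$k+1$ elements, and an element $b_k\in A$, such that
\begin{equation}\label{eq311}
 \min P_k>b_{k-1},\qquad \min P_k'>\lambda(P_k),\qquad
 b_k>b_{k-1}+\lambda(P_k)+\lambda(P_k')+n_0.
\end{equation}
Let $B=\{b_1,b_2,\ldots\}$. The sets $P_k$ and $P_k'$ lie strictly between $b_{k-1}$ and
$b_k$, so they are disjoint from $B$.

Let $n\ge b_1$, and choose $k$ with $b_k\le n<b_{k+1}$. Put
\[
 P=\begin{cases}
 P_k,&n-b_k>\lambda(P_k),\\
 P_k',&n-b_k\le\lambda(P_k).
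 \end{cases}
\]
For each $i$ with $1\le i\le k$, at most one $p\in P$ satisfies $n-b_i-p\in A$. For
$i<k$ this follows from \eqref{eq310}, since $n-b_i>\lambda(P)$ by \eqref{eq311}. For
$i=k$ and $P=P_k$ it follows from \eqref{eq310} again. For $i=k$ and $P=P_k'$, all the
numbers $n-b_k-p$ are negative.

Since $|P|=k+1$, some $p\in P$ satisfies $n-b_i-p\notin A$ for all $1\le i\le k$. By
\eqref{eq311}, we have $n-p\ge n_0$, so $n-p=x+y$ with $x,y\in A$. By the choice of $p$,
neither $x$ nor $y$ is one of $b_1,\ldots,b_k$, and both are less than $b_{k+1}$. Hence
\[
 n=p+x+y\in3(A\setminus B).\qedhere
\]
\end{proof}

\end{document}
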